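\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sll}{\mathsf l}
\newcommand{\one}{\mathbf 1}
\newcommand{\ps}[1]{\langle #1\rangle_\gamma}
\DeclareMathOperator{\supp}{supp}

\title[Boundary Liouville theory beyond convexity]{The semi-classical limit of boundary Liouville theory beyond convexity}
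\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When its coupling constant tends to zero, boundary Liouville conformal field theory is known to concentrate on a metric with prescribed curvatures, conical singularities and corners, provided that both cosmological constants are non-negative. The Liouville action is then convex.

We remove the sign condition on the boundary cosmological constant. We find the threshold below which there is no semi-classical limit; at a corner it is given by the Concus--Finn condition of capillarity. Everywhere above this threshold we obtain the exact asymptotics of the correlation functions and of the field, on any bordered surface and without any uniqueness or non-degeneracy assumption.

Outside a discrete set of boundary cosmological constants the limit is described by one classical metric and a massive Gaussian free field. Exceptional values do exist: several classical metrics may coexist, and the fluctuations may be non-Gaussian.
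\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary cosmological constants of either sign}
Liouville theory, which goes back to Polyakov \cite{Pol}, is a model of random conformal metrics on a surface. As its coupling constant $\gamma$ tends to $0$, the random metric should freeze on a solution of a curvature prescription problem. On a bordered surface this has been proved when the prescribed boundary is concave. Here we allow the boundary to bend either way.

\subsubsection{The classical problem}
Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary, and write $\overline\Sigma=\Sigma\sqcup\partial\Sigma$. Let $g$ be a conformal metric with constant curvature and geodesic boundary. We mark a finite set $\bm z$ of distinct points $z_k\in\Sigma$ and $s_l\in\partial\Sigma$, with weights $a_k,b_l>-1$ such that
\[
\chi:=\chi(\Sigma)+\sum_k a_k+\frac12\sum_l b_l<0 .
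\]
The \emph{data} are a continuous function $\Lambda$ on $\overline\Sigma$ and a real function $\sigma$ on $\partial\Sigma$ which is continuous except for possible jumps at the $s_l$.

\begin{prob}\label{prob}
Find a metric $e^\phi g$ with Gaussian curvature $-\Lambda/2$ and geodesic curvature $-\sigma$, with cone angle $2\pi(1+a_k)$ at $z_k$ and corner angle $\pi(1+b_l)$ at $s_l$.
\end{prob}

Let $G$ be the Neumann Green function with zero mean, normalized by $-\Delta G(\cdot,y)=2\pi(\delta_y-1/v_g(\Sigma))$. Put
\[
H=-2\sum_k a_kG(\cdot,z_k)-\sum_l b_lG(\cdot,s_l),\quad \sa=e^H\d v_g,\quad \sll=e^{H/2}\d l_g,\quad \nu=\frac1{2\pi}\Lambda\,\sa+\frac2\pi\sigma\,\sll .
\]
Let $\beta$ be the function equal to $1$ in $\Sigma$ and to $\frac12$ on $\partial\Sigma$. We write $\bar u$ for the $v_g$-mean of $u$, and $\cE(u)=\frac1{2\pi}\int_\Sigma|\nabla u|^2\d v_g$. The solutions of Problem~\ref{prob} are the $\phi=\varphi+H$ with $\varphi$ a critical point of
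\begin{equation}\label{eq:I}
I(\varphi)=\frac12\cE(\varphi)+2\chi\bar\varphi+\int_{\overline\Sigma}e^{\beta\varphi}\,\d\nu,\qquad \varphi\in H^1:=H^1(\Sigma,g).
\end{equation}
The Liouville action of $\phi$ is $G_{\bm z,\bm a}+I(\varphi)$, where the explicit constant $G_{\bm z,\bm a}$ depends only on the marked points and their weights \cite[Section 2]{Cer}.

\subsubsection{The correlation functions}
The probabilistic construction of the theory is due to David, Kupiainen, Rhodes and Vargas \cite{DKRV}, and to Huang, Rhodes, Vargas and Wu \cite{HRV,Wu} in the presence of a boundary. Let $X$ be the Gaussian free field with covariance $G$. Let $W$ be the finite part of $G$ on the diagonal, so that $G(x,y)=-\beta(y)^{-1}\ln d_g(x,y)+W(y)+o(1)$ as $x\to y$. For a reference measure $\rho$, the Gaussian multiplicative chaos obtained from circle and semicircle averages is
\[
M_\gamma[\rho]=e^{\beta^2\gamma^2W/2}:\!e^{\beta\gamma X}\!:\rho .
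\]
Take cosmological constants $\Lambda/\gamma^2$ and $\sigma/\gamma^2$, and Vertex Operators of weights $-2a_k/\gamma$ and $-2b_l/\gamma$. The correlation function with a functional $F$ of the Liouville field $\Phi$ is then \cite[Section 4]{Cer}
\begin{equation}\label{eq:corr}
\begin{gathered}
\ps{F(\Phi)}=\frac{e^{-G_{\bm z,\bm a}/\gamma^2}}{\gamma\,\mathcal Z_g}\int_\R e^{-\frac12\chi(\Sigma)t}\;\E\Big[F\Big(X+\frac{H+t}\gamma\Big)e^{-V_\gamma(t)/\gamma^2}\Big]\d t,\\
V_\gamma(t)=2\chi t+\int e^{\beta t}\,\d M_\gamma[\nu].
\end{gathered}
\end{equation}
Here $\mathcal Z_g$ is a constant independent of $\gamma$, and $t=\gamma\bar\Phi$ is the rescaled zero mode. We take \eqref{eq:corr} as the definition for data of any sign. A priori $\ps1\in(0,+\infty]$.

\subsubsection{Earlier work}
Lacoin, Rhodes and Vargas \cite{LRV1,LRV2} established the semi-classical limit on the sphere in negative curvature. Cercl\'e \cite[Theorem 1.1]{Cer} treated bordered surfaces under the assumptions $\Lambda\ge0$, $\Lambda\not\equiv0$ and $\sigma\ge0$. He proved that $\ps1$ is equivalent to a constant times $e^{-S/\gamma^2}$, where $S$ is the action of the unique solution $\phi$ of Problem~\ref{prob}, and that $\Phi-\phi/\gamma$ converges to a massive free field with Robin boundary conditions. More recently Fan and Tu \cite{FT1,FT2} proved large deviation results, as $\gamma\to0$, for quantum disks with fixed area or fixed length of a boundary arc.

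Negative values of $\sigma$ belong to the family of boundary conditions considered in physics \cite{FZZ,Tes}. They also describe the metrics with convex boundary. In the absence of marked points, Rupflin \cite{Rup} and L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR} showed that $I$ is coercive if $\Lambda>0$ and $\sigma>-\sqrt{\Lambda/2}$. Rupflin also proved uniqueness for hyperbolic metrics with locally constant geodesic curvature in $[0,1)$. For the problem with cones and corners see \cite{BRS}.

The argument of \cite{Cer} uses $\sigma\ge0$ in two essential ways. It makes $I$ convex, and it bounds the interaction from below. When $\sigma<0$, formula \eqref{eq:corr} contains a positive exponential of the boundary chaos, which has only finitely many moments. This term has to be compensated by the bulk chaos at every scale.

\subsection{Main results}

\subsubsection{The threshold}
For $x\in\partial\Sigma$ let $\alpha(x)=\pi(1+b_l)$ if $x=s_l$, and $\alpha(x)=\pi$ otherwise. If $\Lambda(x)>0$ we define, from the one-sided limits of $\sigma$,
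\[
\kappa^\pm(x)=-\sigma(x^\pm)\sqrt{2/\Lambda(x)},\qquad \theta^\pm(x)=\arcsin\max(\kappa^\pm(x),-1)\quad\text{when }\kappa^\pm(x)\le1 .
\]
Write $\sigma_\pm=\max(\pm\sigma,0)$. The data are called \emph{stable} if $\Lambda\ge0$, $(\Lambda,\sigma)\not\equiv(0,0)$, and at every $x\in\supp\sigma_-$
\begin{equation}\label{eq:stable}
\Lambda(x)>0,\qquad \kappa^\pm(x)<1,\qquad \theta^-(x)+\theta^+(x)<\alpha(x).
\end{equation}
They are called \emph{unstable} if $\Lambda<0$ somewhere, or $\sigma<-\sqrt{\Lambda/2}$ somewhere on $\partial\Sigma\setminus\bm z$, or $\theta^-+\theta^+>\alpha$ at some point. The inequality on the angles is the one found by Concus and Finn \cite{CF1,CF2} for a liquid in a wedge with contact angles $\frac\pi2-\theta^\pm$.

If $(\Lambda,\sigma)$ is not unstable, then $(\Lambda,\sigma+\tau)$ is stable for all $\tau>0$. Hence for any $\Lambda\ge0$ and any $\sigma$ there is a number $\tau_c$ such that
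\[
(\Lambda,\sigma+\tau)\text{ is stable for }\tau>\tau_c\text{ and unstable for }\tau<\tau_c .
\]

\subsubsection{The semi-classical limit}
Let $\cJ(t)=\inf\{I(\varphi):\bar\varphi=t\}$. For stable data we prove in Proposition~\ref{prop:min} that $I$ has finitely many minimizers $\varphi_1\le\dots\le\varphi_n$, with means $t_1<\dots<t_n$. Near $t_j$ the value $\cJ(t)$ is attained at a unique point $\varphi_t$, analytic in $t$, and
\begin{equation}\label{eq:order}
\cJ(t)=\min I+K_j(t-t_j)^{2m_j}+O(|t-t_j|^{2m_j+1})
\end{equation}
with $K_j>0$ and an integer $m_j\ge1$. We put $S=G_{\bm z,\bm a}+\min I$, $\phi_j=\varphi_j+H$ and $\psi_j=\partial_t\varphi_t|_{t=t_j}$.

\begin{theorem}\label{thm:main}
Assume that the data are stable, and let $\delta>0$ be small enough. For each $j$ and each bounded continuous $F$ on $H^{-1}(\Sigma,g)$, as $\gamma\to0$,
\begin{equation}\label{eq:main}
\Big\langle F\Big(\gamma^{1-\frac1{m_j}}\big(\Phi-\tfrac1\gamma\phi_j\big)\Big)\one_{|\gamma\bar\Phi-t_j|<\delta}\Big\rangle_\gamma=\gamma^{\frac1{m_j}-1}e^{-S/\gamma^2}\Big(C_j\,\E[F(\mathbf X_j)]+o(1)\Big),
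\end{equation}
where $C_j\in(0,\infty)$ is given by \eqref{eq:C}, and:
\begin{itemize}
\item if $m_j=1$, $\mathbf X_j$ is the massive Gaussian free field associated with $\frac1{2\pi}(-\Delta+\Lambda e^{\phi_j})$ and the Robin condition $(\partial_n+\sigma e^{\phi_j/2})f=0$;
\item if $m_j\ge2$, $\mathbf X_j=\xi\psi_j$, where $\xi$ has density proportional to $e^{-K_j\xi^{2m_j}}$.
\end{itemize}
The event $\{\min_j|\gamma\bar\Phi-t_j|\ge\delta\}$ has mass $O(e^{-(S+c)/\gamma^2})$ for some $c>0$. In particular
\[
\ps1\sim e^{-S/\gamma^2}\sum_{j=1}^nC_j\,\gamma^{\frac1{m_j}-1}.
\]
\end{theorem}

The range of this theorem is optimal, up to the threshold itself.

\begin{theorem}\label{thm:unstable}
If the data are unstable, then $\inf I=-\infty$ and $\gamma^2\ln\ps1\to+\infty$ as $\gamma\to0$.
\end{theorem}

\subsubsection{The Gaussian regime and its breakdown}
Call stable data \emph{Gaussian} if $n=1$ and $m_1=1$. For such data the indicator in \eqref{eq:main} can be dropped, and Theorem~\ref{thm:main} is the conclusion of \cite[Theorem 1.1]{Cer}. Stable data with $\sigma\ge0$ are Gaussian, since the Hessian of $I$ is then positive definite everywhere. In that case our proof only needs $\Lambda$ and $\sigma$ to be bounded and measurable, so it recovers the result of \cite{Cer} and also allows $\Lambda\equiv0$.

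\begin{theorem}\label{thm:gauss}\leavevmode
\begin{enumerate}
\item For any $\Lambda\ge0$ and any $\sigma$, the set of $\tau>\tau_c$ such that $(\Lambda,\sigma+\tau)$ is not Gaussian has no accumulation point in $(\tau_c,\infty)$.
\item Let $\Lambda>0$ be constant and $\sigma$ be piecewise constant with $|\kappa^\pm|<1$. Assume that $a_k\le0$ for all $k$, and that $|\theta^-+\theta^+|<\alpha\le\pi-|\theta^--\theta^+|$ at each $s_l$. Then the data are Gaussian.
\item There are stable data, with $\Lambda$ constant and $\sigma$ piecewise constant, for which $n\ge2$.
\item There are stable data for which $n=1$ and $m_1=2$. For these, $\ps1\sim C_1\gamma^{-1/2}e^{-S/\gamma^2}$.
\end{enumerate}
\end{theorem}

For constant cosmological constants and Vertex Operators of non-negative weights, the three theorems combine as follows.

\begin{corollary}
Let $\Lambda>0$ and $\sigma\in\R$ be constant, let $a_k,b_l\le0$, and put
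\[
\sigma_c=-\sqrt{\Lambda/2}\;\min_l\cos(\pi b_l/2),
\]
the minimum being $1$ if there is no $s_l$. If $\sigma>\sigma_c$, then $I$ has a unique minimizer $\varphi_1$ and
\[
\ps{F(\Phi-\phi_1/\gamma)}=e^{-S/\gamma^2}\big(C_1\E[F(\mathbf X_1)]+o(1)\big),
\]
with $\mathbf X_1$ the massive Gaussian free field. If $\sigma<\sigma_c$, then $\gamma^2\ln\ps1\to+\infty$.
\end{corollary}

We do not determine the asymptotics at $\tau=\tau_c$, nor in the limiting cases $a_k=-1$, $b_l=-1$ or $\chi=0$. Theorem~\ref{thm:main} cannot extend to $\tau_c$ in general. Indeed, take $\Lambda=2$, $\sigma=-1$ and no marked points. For a solution of Problem~\ref{prob}, the inward normal flow from the boundary has Jacobian $e^{-t}$, so the area is at most the boundary length. The Gauss--Bonnet formula says that it exceeds this length by $-2\pi\chi>0$. Thus there is no classical solution.

\subsubsection{Method}
Section~\ref{sec:class} deals with the classical action. Coercivity comes from a trace inequality with sharp constant, as in \cite{Rup,LMR}; at corners we use a vector field, as is customary in capillarity. Section~\ref{sec:stab} contains the main new estimate, which transfers this inequality to the chaos measures with an arbitrarily small loss in the constant. The estimate is pathwise and is only required on an event of probability $3/4$. In Section~\ref{sec:limit}, Borell's inequality turns it into an exponential moment bound. This use of Gaussian isoperimetry is modelled on the generalized Fernique theorem of \cite{FO}, which was applied to Laplace asymptotics in \cite{FK}. The expansion around a minimizer follows \cite{LRV2,Cer}; for Gaussian integrals with degenerate minima see \cite{ER}. Section~\ref{sec:gauss} proves Theorem~\ref{thm:gauss}.

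Constants $c,C>0$ may change from line to line. They depend on the surface and on the data, but not on $\gamma$, which is always taken small enough.

\section{The classical action beyond convexity}\label{sec:class}

In this section we show that $I$ is coercive for stable data and unbounded below for unstable data, and we describe its minimizers.

\subsection{Functional setting}
Fix $q>1$ such that the densities of $\sa$ and $\sll$ belong to $L^{q_1}$ for some $q_1>q$, and let $q'$ be the conjugate exponent of $q$. For a measure $\rho$ with a bulk and a boundary density, $\|\rho\|_q$ is the sum of their $L^q$ norms. Fix $s<1$ with $4(1-s)q'<1$, and let $H^{-s}$ be the dual of $H^s(\Sigma)$. By the Sobolev and trace embeddings, $\|\rho\|_{H^{-s}}\le C\|\rho\|_q$.

We use the following consequences of the Moser--Trudinger inequality and of the compact embedding $W^{1,p}\subset H^s$ for $p<2$ close to $2$. For $b\in\{\frac12,1\}$, the map $u\mapsto e^{bu}$ from $H^1$ to $H^s$ is real analytic, has bounded derivatives on bounded sets, sends weakly convergent sequences to strongly convergent ones, and satisfies
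\begin{equation}\label{eq:MT}
\|e^{bu}\|_{H^s}\le Ce^{b\bar u+C\cE(u)}.
\end{equation}
Hence $I$ is analytic, and every bounded minimizing sequence has a strongly convergent subsequence. The Hessian
\[
\cQ_\varphi(f)=\cE(f)+\int\beta^2f^2e^{\beta\varphi}\,\d\nu
\]
is a compact perturbation of the $H^1$ scalar product. Critical points of $I$, with or without a constraint on the mean, are H\"older continuous on $\overline\Sigma$ by Green's formula. We write $\cH=\{h\in H^1:\bar h=0\}$.

If $\mu$ is a positive measure with $\mu(\overline\Sigma)\ge c$ and $\|\mu\|_{H^{-s}}\le C$, then $\mu(\overline\Sigma)\bar u\le\int u_+\d\mu+C\cE(u)^{1/2}$ for smooth $u$. Since $u_+^2\le8e^{\beta u}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mean}
(\bar u)_+^2\le C\Big(\cE(u)+\int e^{\beta u}\d\mu\Big).
\end{equation}

Near $x\in\partial\Sigma$, take a conformal chart $z$ onto a half-disc centered at $x$, and put $\zeta=z^{\alpha/\pi}=re^{\mathrm i\vartheta}$, where $\alpha=\alpha(x)$ and $0\le\vartheta\le\alpha$. Then $e^Hg=e^{2w}|\d\zeta|^2$ with $w$ H\"older continuous. We call $\zeta$ the \emph{sector chart}, and denote the sides $\vartheta=0$ and $\vartheta=\alpha$ by $L^-$ and $L^+$.

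\subsection{Coercivity}
Assume that the data are stable. Let $\Gamma\subset\partial\Sigma$ be a finite union of disjoint closed arcs or circles, on which $\Lambda>0$ and whose interior contains $\supp\sigma_-$. We take $\Gamma=\emptyset$ if $\sigma\ge0$.

Near $\partial\Sigma$ we use normal coordinates $(x,y)$, with $y$ the distance to the boundary, and the sup-distance $d$ of these coordinates. Fix $r_0$ much smaller than the components of $\Gamma$, and so small that $U_0=\{d(\cdot,\Gamma)\le10r_0\}$ lies in this collar, contains no $z_k$, and satisfies $\min_{U_0}\Lambda>0$. Put $U=\{d(\cdot,\Gamma)\le r_0\}$ and $\lambda=\sqrt{\Lambda/2}\,e^{H/2}$.

\begin{lemma}\label{lem:trace}
There is $\eps\in(0,1)$ such that for all Lipschitz $f\ge0$ on $U$
\begin{equation}\label{eq:trace}
\int_\Gamma(\eps-\sigma)f\,\d\sll\le(1-\eps)\int_U\lambda|\nabla f|\,\d v_g+C\int_U\lambda f\,\d v_g .
\end{equation}
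\end{lemma}

\begin{proof}
The function $\sigma\one_\Gamma$ satisfies \eqref{eq:stable} at every $x\in\Gamma$, because $\kappa^\pm\le0$ outside $\supp\sigma_-$. By a partition of unity, it is enough to prove that
\begin{equation}\label{eq:traceloc}
\int_{\partial\Sigma}(\eps-\sigma\one_\Gamma)f\,\d\sll\le(1-\eps)\int\lambda|\nabla f|\,\d v_g
\end{equation}
for $f$ supported near such a point $x$, with $\eps$ depending on $x$.

Choose $\theta_0^\pm\in(\theta^\pm,\frac\pi2)$ with $\theta_0^-+\theta_0^+\le\alpha$. Let $\Theta(\vartheta)$ be the affine function going from $-\theta_0^-$ to $\theta_0^+$ on $[0,\alpha]$. In the sector chart, the unit vector field $\xi=-\cos\Theta\,e_r+\sin\Theta\,e_\vartheta$ satisfies
\[
\operatorname{div}\xi=\frac{(\Theta'-1)\cos\Theta}r\le0,\qquad \xi\cdot n=\sin\theta_0^\pm\ \text{ on }L^\pm .
\]
Apply the divergence theorem to $f\xi$ outside a small disc around the vertex, and let its radius go to $0$. This gives
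\[
\sum_\pm\sin\theta_0^\pm\int_{L^\pm}f\,|\d\zeta|\le\int|\nabla f|\,\d^2\zeta .
\]
Put $\lambda_0=(1-2\eps)\sqrt{\Lambda(x)/2}\,e^{w(x)}$. Since $\sin\theta_0^\pm>\kappa^\pm$, for small $\eps$ we have, near $x$, $(\eps-\sigma\one_\Gamma)e^w\le\lambda_0\sin\theta_0^\pm$ on $L^\pm$ and $\lambda_0\le(1-\eps)\sqrt{\Lambda/2}\,e^w$. This proves \eqref{eq:traceloc}.
\end{proof}

We shall apply the lemma to $f=Ye^{u/2}$, where $u$ is smooth and $Y\ge0$ is Lipschitz, with $Y^2\le B$ and $|\nabla Y|\le b\sqrt B$ on $U$ for some functions $B,b\ge0$. The right-hand side of \eqref{eq:trace} is then at most $(1-\eps)\int_U\lambda e^{u/2}\sqrt B\,(\frac12|\nabla u|+b+C)\,\d v_g$. Young's inequality yields
\begin{equation}\label{eq:young}
\frac2\pi\int_\Gamma(\eps-\sigma)Ye^{u/2}\d\sll\le\frac{1-\eps}{2\pi}\int_U\Lambda Be^u\d\sa+\frac{1-\eps/2}2\,\cE(u)+C+C\int_Ub^2\d v_g .
\end{equation}

\begin{proposition}\label{prop:coer}
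For stable data, $I(u)\ge c(\cE(u)+|\bar u|)-C$ on $H^1$. For unstable data, $\inf I=-\infty$.
\end{proposition}

\begin{proof}
Let the data be stable. By density we may assume that $u$ is smooth. Taking $Y=B=1$ and $b=0$ in \eqref{eq:young}, and using $\sigma\ge0$ off $\Gamma$, we get
\[
I(u)-2\chi\bar u\ge c\Big(\cE(u)+\int e^{\beta u}\d|\nu|\Big)-C .
\]
Now $2\chi\bar u=2|\chi||\bar u|-4|\chi|(\bar u)_+$, and the last term is absorbed thanks to \eqref{eq:mean} with $\mu=|\nu|$.

Let the data be unstable. If $\Lambda<0$ somewhere, then $I(t\eta)\to-\infty$ as $t\to\infty$ for a bump function $\eta$ supported in $\{\Lambda<0\}\cap\Sigma$. In the other two cases we use test functions $\varphi=2\omega$ supported in a small sector chart. If $\sqrt{\Lambda/2}\,e^w\le\lambda_0$ in the chart and $-\sigma e^w\ge\lambda_0\kappa_0^\pm$ on $L^\pm$, for constants $\lambda_0>0$ and $\kappa_0^\pm$, then
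\begin{equation}\label{eq:test}
\pi I(2\omega)\le\int\big(|\nabla\omega|^2+\lambda_0^2e^{2\omega}\big)\d^2\zeta-2\sum_\pm\lambda_0\kappa_0^\pm\int_{L^\pm}e^\omega|\d\zeta|+C(1+|\bar\omega|).
\end{equation}
The functions below are multiplied by a fixed cut-off, and have bounded mean as $\eta\to0$.

If $\sigma<-\sqrt{\Lambda/2}$ at an unmarked point, we can take $\kappa_0^\pm=\kappa_0>1$. Let $D$ be the distance to a small boundary segment of length $L$, and $\omega=-\ln(\lambda_0(\eta+D))$. Then \eqref{eq:test} is at most $2L(1-\kappa_0)/\eta+O(|\ln\eta|)$, which tends to $-\infty$.

If $\theta^-+\theta^+>\alpha$, then $\theta^\pm>-\frac\pi2$. Choose $\theta_0^\pm\in(-\frac\pi2,\theta^\pm)$ with $\mu:=(\theta_0^-+\theta_0^+)/\alpha>1$. We can take $\kappa_0^\pm=\sin\theta_0^\pm$. With $\Theta=\mu\vartheta-\theta_0^-$, put
\[
\omega=\ln\frac{\mu}{\lambda_0\max(r,\eta)}-\min\Big(\frac r\eta,1\Big)\ln\cos\Theta .
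\]
The region $r\le\eta$ contributes $O(1)$ by scaling. For $r>\eta$ we have
\[
|\nabla\omega|^2+\lambda_0^2e^{2\omega}=r^{-2}\big(1-\mu^2+2\mu^2\cos^{-2}\Theta\big).
\]
The last term integrates in $\vartheta$ to $2\mu(\tan\theta_0^-+\tan\theta_0^+)$, which cancels the boundary terms exactly. So \eqref{eq:test} equals $(1-\mu^2)\alpha|\ln\eta|+O(1)$, which tends to $-\infty$.
\end{proof}

\subsection{The minimizers}
Although $I$ is not convex, its minimizers are ordered, and the mean is the only direction in which it can degenerate.

\begin{proposition}\label{prop:min}
For stable data, $I$ has finitely many minimizers $\varphi_1\le\dots\le\varphi_n$, with distinct means $t_j$. For each $j$ the following holds, with $\cQ_j=\cQ_{\varphi_j}$.
\begin{enumerate}
\item $\cQ_j\ge c\,\cE$ on $\cH$.
\item For $t$ near $t_j$ there is an analytic curve $\varphi_t$ through $\varphi_j$, with $\bar\varphi_t=t$, such that
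\begin{equation}\label{eq:quad}
I(\varphi_t+h)\ge I(\varphi_t)+c\,\cE(h)\qquad\text{for all }h\in\cH .
\end{equation}
Moreover $\cJ(t)=I(\varphi_t)$ satisfies \eqref{eq:order}.
\item $\psi_j$ has mean $1$, is $\cQ_j$-orthogonal to $\cH$, and $\cJ''(t_j)=\cQ_j(\psi_j)$. Thus $m_j=1$ if and only if $\cQ_j$ is positive definite. If $m_j\ge2$, then $\psi_j$ spans the kernel of $\cQ_j$ and is positive in $\Sigma\setminus\bm z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coer}, the set of minimizers is non-empty and compact. Let $\varphi,\varphi'$ be minimizers. Since
\[
I(\varphi\vee\varphi')+I(\varphi\wedge\varphi')=I(\varphi)+I(\varphi'),
\]
$\varphi\vee\varphi'$ is a minimizer too. The function $f=\varphi\vee\varphi'-\varphi\ge0$ solves an equation $\Delta f=Vf$ with $V$ locally bounded in $\Sigma\setminus\bm z$. By the strong maximum principle it vanishes everywhere or nowhere in this connected set. Hence minimizers are totally ordered, and each is determined by its mean.

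At a minimizer $\varphi$ the form $\cQ_\varphi$ is non-negative. If $\cQ_\varphi(f)=0$, then $\cQ_\varphi(f_+)+\cQ_\varphi(f_-)=0$, so $f_+$ and $f_-$ lie in the kernel. By the maximum principle again, $f$ is zero or has a strict sign in $\Sigma\setminus\bm z$. So the kernel meets $\cH$ only at $0$, and (1) follows by compactness.

By (1) and the analytic implicit function theorem, there is a unique analytic curve $\varphi_t$ through $\varphi$, defined for $t$ near $\bar\varphi$, with $\bar\varphi_t=t$ and $I'(\varphi_t)|_\cH=0$. If \eqref{eq:quad} failed, there would be $t^{(i)}\to\bar\varphi$ and $h_i\in\cH$ with
\[
I(\varphi_{t^{(i)}}+h_i)<I(\varphi_{t^{(i)}})+\cE(h_i)/i .
\]
By coercivity the $h_i$ are bounded, so $\varphi_{t^{(i)}}+h_i$ is a minimizing sequence. Its limit points are minimizers with mean $\bar\varphi$, hence $h_i\to0$. This contradicts (1) and Taylor's formula.

Therefore $\cJ$ is analytic near every point of the compact set $\{\cJ=\min I\}$. The accumulation points of this set form a closed subset of $\R$, which is also open by the identity theorem. Being bounded, it is empty. This proves finiteness and \eqref{eq:order}. Item (3) follows by differentiating $\bar\varphi_t=t$, $I'(\varphi_t)|_\cH=0$ and $\cJ(t)=I(\varphi_t)$.
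\end{proof}

\section{A stability estimate for Gaussian multiplicative chaos}\label{sec:stab}

The goal of this section is to prove the analogue of Proposition~\ref{prop:coer} for the random action
\[
I_\gamma(u)=\frac12\cE(u)+2\chi\bar u+\int e^{\beta u}\,\d M_\gamma[\nu],\qquad u\in H^1 .
\]
The result is Proposition~\ref{prop:stab}. The data are assumed stable, except in Section~\ref{sec:moments}.

\subsection{Comparing the chaos with its reference measure}

\subsubsection{Second moments}\label{sec:moments}
By reflection in the boundary, in normal coordinates
\begin{equation}\label{eq:green}
G(z,z')=-\ln|z-z'|-\ln|z^*-z'|+O(1),
\end{equation}
where $z^*=(x,-y)$. Also $W=-\ln y+O(1)$ in $\Sigma$, and $W$ is bounded on $\partial\Sigma$.

Let $\rho$ be carried by $\Sigma$ or by $\partial\Sigma$, and put $w=\beta^2W/2$. Let $k_s$ be the kernel of the $H^{-s}$ norm; it is $O(d_g^{2s-2})$. Then $\E\|M_\gamma[\rho]-\rho\|^2_{H^{-s}}$ equals
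\[
\iint k_s(z,z')\Big(e^{\gamma^2(w(z)+w(z')+\beta^2G(z,z'))}-e^{\gamma^2w(z)}-e^{\gamma^2w(z')}+1\Big)\d\rho(z)\d\rho(z').
\]
With respect to the product of area measures, or of length measures, $k_s$ belongs to $L^{2q'}$ by the choice of $s$. The bracket is $O(\gamma^2)$ in $L^{2q'}$, since $w$ and $G$ have only logarithmic singularities. H\"older's inequality gives
\begin{equation}\label{eq:L2}
\E\|M_\gamma[\rho]-\rho\|_{H^{-s}}^2\le C\gamma^2\|\rho\|_q^2 .
\end{equation}

\subsubsection{Cameron--Martin shifts}
The Cameron--Martin space of $X$ is $(\cH,\cE)$. We need versions of the chaos measures which behave well under all shifts at once. Let $\Pi_i$ be the projection on the first $i$ Neumann eigenfunctions, and let $\rho$ be one of
\begin{equation}\label{eq:list}
\Lambda\sa,\qquad\sigma_+\sll,\qquad\sigma_-\sll,\qquad\sll .
\end{equation}
The conditional expectation of $M_\gamma[\rho]$ given $\Pi_iX$ is (see \cite{Ber})
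\[
M^i_\gamma[\rho]=\exp\Big(\beta\gamma\Pi_iX+\tfrac12\beta^2\gamma^2\big(W-\E(\Pi_iX)^2\big)\Big)\rho .
\]
We define $M_\gamma[\rho]$ to be the weak limit of these measures whenever it exists. By \eqref{eq:L2} and martingale convergence, they converge in $H^{-s}$ on a Borel set $\Omega_0$ of probability one.

A positive measure $M\in H^{-s}$ has no atoms, and $\int|f|\,\d M\le C\|M\|_{H^{-s}}\|f\|_{H^s}$ for smooth $f$. So $e^{\beta u}M$ is well defined for $u\in H^1$, and is continuous in $u$ for the total variation norm. Since $\Pi_ih\to h$ in $H^1$, we obtain
\begin{equation}\label{eq:shift}
M_\gamma[\rho](X+h/\gamma)=e^{\beta h}M_\gamma[\rho](X)\qquad\text{for all }X\in\Omega_0,\ h\in\cH .
\end{equation}
We also remove from $\Omega_0$ the null set where one of the countably many almost sure identities $M_\gamma[f\rho]=fM_\gamma[\rho]$ used below fails.

\subsubsection{Local comparison}
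A \emph{box} of radius $r$ is a closed $d$-ball $Q=Q(p,r)\subset U_0$. It is a rectangle with sides between $r$ and $2r$. Let $u_Q$ be the average of $u$ on the upper half of $Q$, and $\cE_Q(u)$ the part of $\cE(u)$ coming from $Q$. Let $X_Q$ be the average of $X$ on $Q$, and put
\[
Y_Q=\gamma X_Q+\tfrac12\gamma^2\ln r .
\]
A pair $(Q,\rho)$ is \emph{admissible} if $\rho=f\sa|_Q$ or $\rho=f\sll|_Q$, where $0\le f\le C$ and $f\ge c$ on a square, respectively a boundary arc, of size $cr$ in $Q$. All pairs used below are admissible with the same constants.

\begin{lemma}\label{lem:local}
There is a constant $C_0$, and for each admissible pair a random variable $\Xi=\Xi(Q,\rho)\ge0$ with $\E\,\Xi\le C\gamma$, such that for all smooth $u$
\begin{gather}
\left|\frac{\int e^{\beta u}\,\d M_\gamma[\rho]}{e^{\beta Y_Q}\int e^{\beta u}\,\d\rho}-1\right|\le\Xi\,e^{C_0\cE_Q(u)},\label{eq:loc1}\\
\Big|\ln\int e^{\beta u}\d\rho-\ln\rho(Q)-\beta u_Q\Big|\le C(1+\cE_Q(u)).\label{eq:loc2}
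\end{gather}
Moreover $\E|Y_Q-Y_{Q'}|\le C\gamma$ if $Q$ and $Q'$ intersect and have comparable radii.
\end{lemma}

\begin{proof}
Rescale $Q$ to radius $1$, and let $\hat\rho$ be the image of $\rho/\rho(Q)$. In $U_0$ the densities of $\sa$ and $\sll$ are comparable to powers of the distance to the $s_l$. Such weights are doubling and satisfy a reverse H\"older inequality with exponent $q$. Hence $\|\hat\rho\|_q\le C$. Jensen's and Poincar\'e's inequalities give the lower bound in \eqref{eq:loc2}, and \eqref{eq:MT} on the rescaled box gives the upper bound.

Let $y_Q$ be the height of the top of $Q$. By \eqref{eq:green}, the covariance of $X_Q$ with $X(z)$ for $z\in Q$, with itself, or with $X_{Q'}$, is $-\ln(ry_Q)+O(1)$. This gives the last claim. It also shows that the covariance of $X-X_Q$ on $Q$ is bounded in absolute value by $2|\ln(|z-z'|/r)|+C$, and that
\[
e^{-\beta Y_Q}M_\gamma[\rho]=e^{\gamma^2w}:\!e^{\beta\gamma(X-X_Q)}\!:\rho,\qquad w=\tfrac12\beta^2\big(W+\ln(ry_Q)\big)-\tfrac12\beta\ln r+O(1).
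\]
In the boundary case $y_Q\asymp r$ and $w=O(1)$. In the bulk case $w=\frac12\ln(y_Q/y)+O(1)$, which after rescaling has at most a logarithmic singularity along the bottom side.

The proof of \eqref{eq:L2} therefore applies, with uniform constants, to the image $\hat M$ of $e^{-\beta Y_Q}M_\gamma[\rho]/\rho(Q)$. It gives $\E\|\hat M-\hat\rho\|_{H^{-s}(\R^2)}\le C\gamma$. Pair $\hat M-\hat\rho$ with an extension of $e^{\beta(u-u_Q)}$, and use \eqref{eq:MT} and \eqref{eq:loc2}. This proves \eqref{eq:loc1} with $\Xi=C\|\hat M-\hat\rho\|_{H^{-s}(\R^2)}$.
\end{proof}

\subsection{Coercivity of the random action}
Cut $\Gamma$ into arcs of length between $r_0/2$ and $r_0$, called roots. A \emph{dyadic arc} is obtained from a root by repeated halving, and a \emph{dyadic partition} is a finite partition $\cP$ of $\Gamma$ into dyadic arcs. It is encoded by a binary forest with fewer than $2|\cP|$ vertices. So there are at most $4^i$ dyadic partitions with $i$ arcs.

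For a finite measure $\ell$ without atoms, let $\cP(\ell)$ be the partition into the maximal dyadic arcs of mass at most $1$. We write $\ell_u=e^{u/2}M_\gamma[\sll]$. If $\Gamma=\emptyset$, there is only the empty partition.

\begin{proposition}\label{prop:stab}
There are $c,C,\gamma_0>0$ with the following property. For every $\gamma<\gamma_0$ and every dyadic partition $\cP$, there is an event $A_\cP\subset\Omega_0$ of probability at least $3/4$ on which:
\begin{enumerate}
\item $\|M_\gamma[\rho]-\rho\|_{H^{-s}}\le C\gamma$ for the measures \eqref{eq:list};
\item every $u\in H^1$ with $\cP(\ell_u)=\cP$ satisfies
\begin{equation}\label{eq:stab}
I_\gamma(u)\ge c\big(|\cP|+\cE(u)+|\bar u|\big)-C .
\end{equation}
\end{enumerate}
\end{proposition}

The idea is that $u$ sees the chaos only down to the scale of $\cP$. At that scale the chaos is, on most boxes, close to a multiple of its reference measure, so that \eqref{eq:young} applies.

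\begin{proof}
By \eqref{eq:L2}, item (1) holds with probability at least $7/8$. If $\Gamma=\emptyset$, item (2) follows from (1) and \eqref{eq:mean}. So assume $\Gamma\ne\emptyset$.

Let $\cT$ be the set of strict dyadic ancestors of the arcs of $\cP$, so that $|\cT|\le|\cP|$. We write $\hat J$ for the parent of $J$. By approximation, it is enough to prove \eqref{eq:stab} for smooth $u$ such that $\ell=\ell_u$ satisfies
\begin{equation}\label{eq:adapt}
\ell(J)<2\quad(J\in\cP),\qquad\ell(J)>1\quad(J\in\cT).
\end{equation}

\smallskip\noindent\emph{Step 1: a covering adapted to $\cP$.}
The function $r(p)=\min_{J\in\cP}(|J|+d(p,J))$ is positive, $1$-Lipschitz, and at most $2r_0$ on $U$. By Vitali's lemma there are finitely many $p_i\in U$ such that, with $r_i=r(p_i)/10$, the boxes $Q(p_i,r_i/10)$ are disjoint and the boxes $Q(p_i,r_i/2)$ cover $U$. Put $Q_i=Q(p_i,2r_i)$, and write $i\sim i'$ if $Q_i$ meets $Q_{i'}$. Such boxes have comparable radii, so each $i$ has a bounded number of neighbors.

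There are at most $C|\cP|$ indices. Indeed, let $J$ realize $r(p_i)$, and let $J'\supset J$ be the largest dyadic arc with $|J'|\le r(p_i)$. Then $J'\in\cT\cup\cP$, $|J'|\ge r(p_i)/4$ and $d(p_i,J')\le r(p_i)$. By disjointness, each $J'$ arises from a bounded number of indices.

An arc of $\cP$ which meets $Q_i$ has length at least $8r_i$. So $Q_i$ meets at most two such arcs, and \eqref{eq:adapt} gives
\begin{equation}\label{eq:four}
\ell(Q_i\cap\Gamma)\le4 .
\end{equation}
Take $0\le f_i\le1$, equal to $1$ on $Q(p_i,r_i/2)$ and supported in $Q(p_i,r_i)$, with $|\nabla f_i|\le C/r_i$. The functions $\eta_i=f_i^2/\max(1,\sum_{i'}f_{i'}^2)$ satisfy
\[
\sum_i\eta_i\le1,\qquad\sum_i\eta_i=1\text{ on }U,\qquad|\nabla\eta_i|\le C\sqrt{\eta_i}/r_i .
\]

\smallskip\noindent\emph{Step 2: the event.}
To $J\in\cT\cup\cP$ we attach the box $Q_J=J\times[0,|J|/2]$ and the measure $\sll|_J$. The corresponding quantities are written $u_J,\cE_J,Y_J,\Xi_J$.

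To an index $i$ we attach the box $Q_i$, the variable $Y_i=Y_{Q_i}$, and the measure $\eta_i\Lambda\sa$. If $\supp\eta_i$ meets $\Gamma$, we also attach to $i$ the two measures
\begin{equation}\label{eq:two}
D\,\sll|_{Q_i\cap\Gamma},\qquad\big(D+\eta_i(\eps-\sigma)\big)\sll|_{Q_i\cap\Gamma},\qquad\text{where } D=1+\sup|\eps-\sigma| .
\end{equation}
In that case $Q_i\cap\Gamma$ contains an arc of length $r_i$. So all these pairs are admissible.

Let $Z$ be the sum of all their variables $\Xi$, of $|Y_i-Y_{i'}|$ over $i\sim i'$, and of $|Y_J-Y_{\hat J}|$ over the non-root arcs of $\cT\cup\cP$. Lemma~\ref{lem:local} gives $\E Z\le C\gamma|\cP|$. We let $A_\cP$ be the part of $\Omega_0$ where (1) holds and $Z\le8C\gamma|\cP|$. Its probability is at least $3/4$, and it does not depend on $u$. From now on we work on $A_\cP$.

\smallskip\noindent\emph{Step 3: the size of $\cP$.} We claim that
\begin{equation}\label{eq:size}
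|\cP|\le C\big(1+\ell(\Gamma)+\cE(u)\big).
\end{equation}
Put $w_J=\frac12(u_J+Y_J)+\ln\sll(J)$. By Lemma~\ref{lem:local} and \eqref{eq:adapt},
\begin{equation}\label{eq:wlow}
w_J\ge-C(1+\cE_J+\Xi_J)\qquad\text{for }J\in\cT .
\end{equation}
Call $J\in\cP$ \emph{tame} if $\cE_J\le1$ and $\Xi_J\le\frac12e^{-C_0}$. By the same two facts, $w_J\le C$ for tame $J$. The boxes $Q_J$ with $J\in\cP$ do not overlap, so at most $\cE(u)+CZ$ arcs of $\cP$ are not tame.

Let each non-minimal element of $\cT$ select one of its children in $\cT$. This splits $\cT$ into disjoint chains $J_0\supset\dots\supset J_k$, each ending at a minimal element. Minimal elements are disjoint and have mass larger than $1$. So there are at most $\ell(\Gamma)$ chains, and their last boxes $Q_{J_k}$ do not overlap.

Consider a chain, and let $i$ be the first index, if any, such that $J_i$ has a tame child $J'\in\cP$. The elements of the chain have at most $k-i+2$ tame children in all. Since $\sll$ is doubling, $\sll(J_k)\le Ce^{-c(k-i)}\sll(J')$. Hence
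\[
w_{J_k}-w_{J'}\le C-c(k-i)+\sum_JD_J,\qquad D_J=|u_J-u_{\hat J}|+|Y_J-Y_{\hat J}|,
\]
where the sum runs over the children of the elements of the chain. With \eqref{eq:wlow} and $w_{J'}\le C$, this gives
\[
k-i+2\le C\Big(1+\cE_{J_k}+\Xi_{J_k}+\sum_JD_J\Big).
\]
By Poincar\'e's inequality, $|u_J-u_{\hat J}|^2$ is at most $C$ times the energy of $u$ in $\hat J\times[|J|/4,|J|]$. These rectangles have bounded overlap. So the sum of all the $D_J$ is at most $C\sqrt{|\cP|\cE(u)}+Z$.

Every arc of $\cP$ is a root or a child of an element of a chain. Summing over the chains, we get
\[
|\cP|\le C\Big(1+\ell(\Gamma)+\cE(u)+Z+\sqrt{|\cP|\cE(u)}\Big).
\]
As $Z\le C\gamma|\cP|$, this proves \eqref{eq:size}.

\smallskip\noindent\emph{Step 4: the trace inequality.}
Call an index $i$ \emph{good} if $e^{C_0\cE_{Q_i}(u)}\le\gamma^{-1/4}$, if its variables $\Xi$ are at most $\gamma^{1/2}$, and if $|Y_i-Y_{i'}|\le\gamma^{1/2}$ for all $i'\sim i$. Call it \emph{bad} otherwise. Put
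\[
\mathcal R=\frac{|\cP|+\cE(u)}{|\ln\gamma|}.
\]
The number of bad indices is at most $C\cE(u)/|\ln\gamma|+2\gamma^{-1/2}Z\le C\mathcal R$. For a good index, the right-hand side of \eqref{eq:loc1} is at most $\gamma^{1/4}$. Define
\[
Y=\sum_{i\text{ good}}\eta_ie^{Y_i/2},\qquad B=\sum_{i\text{ good}}\eta_ie^{Y_i},\qquad b=C\sum_i\frac{\one_{Q_i}}{r_i}\big(\gamma^{1/2}+\one_{i\text{ bad}}\big).
\]
Then $Y^2\le B$ by Jensen's inequality, and $\int b^2\d v_g\le C\mathcal R$.

We check that $|\nabla Y|\le b\sqrt B$ almost everywhere on $U$. For good $i$ we have $|\nabla\eta_i|e^{Y_i/2}\le C\sqrt B/r_i$. This is enough at the points of a bad box. At any other point, pick a box $Q_{i_0}$ containing it. Since $\sum_i\nabla\eta_i=0$, we have
\[
\nabla Y=\sum_i\big(e^{Y_i/2}-e^{Y_{i_0}/2}\big)\nabla\eta_i ,
\]
and each difference which contributes is at most $C\gamma^{1/2}e^{Y_i/2}$ in absolute value.

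Let $\mathcal A=\frac1{2\pi}\int e^u\,\d M_\gamma[\Lambda\sa]$. Applying \eqref{eq:loc1} to the measures $\eta_i\Lambda\sa$ gives
\[
\frac1{2\pi}\int\Lambda Be^u\,\d\sa\le(1+2\gamma^{1/4})\mathcal A .
\]
For good $i$, apply \eqref{eq:loc1} to the two measures \eqref{eq:two}, subtract, and use \eqref{eq:four}. This gives
\[
\int_\Gamma\eta_i(\eps-\sigma)\,\d\ell\le e^{Y_i/2}\int_\Gamma\eta_i(\eps-\sigma)e^{u/2}\,\d\sll+C\gamma^{1/4}.
\]
For bad $i$ the left-hand side is at most $C$, by \eqref{eq:four}. We sum over $i$ and use \eqref{eq:young}, to obtain
\begin{equation}\label{eq:qtrace}
\frac2\pi\int_\Gamma(\eps-\sigma)\,\d\ell\le\Big(1-\frac\eps2\Big)\Big(\mathcal A+\frac12\cE(u)\Big)+C+C\mathcal R .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Since $\sigma\ge0$ off $\Gamma$, \eqref{eq:qtrace} implies
\[
I_\gamma(u)-2\chi\bar u\ge c\Big(\cE(u)+\ell(\Gamma)+\int e^{\beta u}\,\d M_\gamma[|\nu|]\Big)-C-C\mathcal R .
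\]
By \eqref{eq:size}, for small $\gamma$ we may replace $\ell(\Gamma)$ by $|\cP|$ and absorb $C\mathcal R$, after changing $c$ and $C$. By (1), inequality \eqref{eq:mean} applies to $\mu=M_\gamma[|\nu|]$. It absorbs the term $(\bar u)_+$ as in Proposition~\ref{prop:coer}, and \eqref{eq:stab} follows.
\end{proof}

Item (1) has the following consequence, with constants that do not depend on $\cP$:
\begin{equation}\label{eq:close}
\text{on $A_\cP$, both $I_\gamma-I$ and its derivative are $O(\gamma)$ on bounded subsets of $H^1$.}
\end{equation}

\section{The semi-classical limit}\label{sec:limit}

We now prove Theorems~\ref{thm:main} and \ref{thm:unstable}. We first compute the expectation in \eqref{eq:corr} at a fixed value of the zero mode. There the problem is non-degenerate, by Proposition~\ref{prop:min}. What remains is a one-dimensional Laplace integral.

\subsection{From pathwise bounds to exponential moments}
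We use Borell's inequality \cite{Bor} in the following form. If $\P(A)\ge\frac12$, then the set $A+\{h\in\cH:\cE(h)\le r^2\}$ has inner probability at least $1-e^{-r^2/2}$.

\begin{lemma}\label{lem:borell}
Let $\Psi$ be a Borel function of $X$, let $u_0\in H^1$ be continuous, and let $a\in\R$ and $\eta\in(0,1)$. Assume that for each dyadic partition $\cP$ there is an event $A\subset\Omega_0$ with $\P(A)\ge\frac12$ such that
\[
\Psi(X+h/\gamma)+\frac{1-\eta}{2\gamma^2}\,\cE(h)\ge a+2|\cP|
\]
whenever $X\in A$, $h\in\cH$ and $\cP(\ell_{u_0+h}(X))=\cP$. Then $\E[e^{-\Psi}]\le Ce^{-a}/\eta$.
\end{lemma}

\begin{proof}
Let $E_\cP$ be the event $\{\cP(\ell_{u_0})=\cP\}$. By \eqref{eq:shift} and the assumption, the event
\[
E_\cP\cap\Big\{\Psi<a+2|\cP|-\tfrac12(1-\eta)r^2\Big\}
\]
is disjoint from $A+\{h:\cE(h)\le r^2\}$. So its probability is at most $e^{-r^2/2}$. Integrating this tail bound gives $\E[e^{-\Psi}\one_{E_\cP}]\le e^{-a-2|\cP|}/\eta$. Finally we sum over $\cP$, using $\sum_i4^ie^{-2i}<\infty$.
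\end{proof}

For $u\in H^1$, let $\cE(X,u)=\liminf_i\cE(\Pi_iX,u)$ be the Wiener integral of $u$. The Cameron--Martin formula for the shift $(u-\bar u)/\gamma$ reads, with $t=\bar u$,
\begin{equation}\label{eq:CM}
\E\Big[F\Big(X+\frac t\gamma\Big)e^{-V_\gamma(t)/\gamma^2}\Big]=\E\Big[F\Big(X+\frac u\gamma\Big)\exp\Big(-\frac{I_\gamma(u)}{\gamma^2}-\frac{\cE(X,u)}\gamma\Big)\Big].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\delta$ so small that the intervals $[t_j-\delta,t_j+\delta]$ are disjoint, and that on each of them \eqref{eq:quad} holds and $\cJ(t)\ge\min I+\frac12K_j(t-t_j)^{2m_j}$.

\subsubsection{Away from the minimizers}
Let $\min_j|t-t_j|\ge\delta$. By compactness of minimizing sequences, $\cJ(t)\ge\min I+c$ uniformly in such $t$. Let $X\in A_\cP$ and $u=t+h$ with $\cP(\ell_u)=\cP$, and put $D=|\cP|+\cE(h)+|t|$. We use \eqref{eq:stab} when $D$ exceeds a large constant, and \eqref{eq:close} otherwise. In both cases
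\[
V_\gamma(t)(X+h/\gamma)+\tfrac12\cE(h)=I_\gamma(t+h)\ge\min I+c(1+D).
\]
Lemma~\ref{lem:borell}, with $\Psi=V_\gamma(t)/\gamma^2$ and $u_0=t$, gives
\[
\E\big[e^{-V_\gamma(t)/\gamma^2}\big]\le C\exp\big(-(\min I+c+c|t|)/\gamma^2\big).
\]
Integrating in $t$, we see that this region contributes $O(e^{-(S+c)/\gamma^2})$ to \eqref{eq:corr}.

\subsubsection{Expansion at fixed zero mode}
Let $|t-t_j|\le\delta$ and $\nu_t=e^{\beta\varphi_t}\nu$. The map $t\mapsto\nu_t$ is continuous for $\|\cdot\|_q$. By \eqref{eq:CM} with $u=\varphi_t$, the expectation in \eqref{eq:corr} equals
\begin{equation}\label{eq:R}
e^{-\cJ(t)/\gamma^2}\,\E\Big[F\Big(X+\frac{\varphi_t+H}\gamma\Big)e^{-R_{\gamma,t}}\Big],\qquad R_{\gamma,t}=\frac{I_\gamma(\varphi_t)-I(\varphi_t)}{\gamma^2}+\frac{\cE(X,\varphi_t)}\gamma .
\end{equation}
The equation $I'(\varphi_t)|_\cH=0$ gives $\cE(X,\varphi_t)=-\int\beta X\,\d\nu_t$ almost surely. Thus
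\[
R_{\gamma,t}=\frac1{\gamma^2}\int\Big(e^{\beta^2\gamma^2W/2}:\!e^{\beta\gamma X}\!:-1-\beta\gamma X\Big)\d\nu_t .
\]
Expand the integral in Wiener chaos. The components of order at least three have total $L^2$ norm $O(\gamma^3)$, by H\"older's inequality as in \eqref{eq:L2}. Expanding $e^{\beta^2\gamma^2W/2}$ in the first three components, we find, uniformly in $t$,
\begin{equation}\label{eq:Rlim}
\|R_{\gamma,t}-R_{0,t}\|_{L^2}\le C\gamma,\qquad R_{0,t}=\frac12\int\beta^2\big(:\!X^2\!:+\,W\big)\d\nu_t .
\end{equation}
Also $t\mapsto R_{0,t}$ is continuous in $L^2$.

\subsubsection{Uniform integrability}
We claim that for some $p>1$
\begin{equation}\label{eq:UI}
\sup_{\gamma<\gamma_0}\ \sup_{|t-t_j|\le\delta}\E\big[e^{-pR_{\gamma,t}}\big]<\infty .
\end{equation}
By \eqref{eq:Rlim}, the event $A=A_\cP\cap\{|R_{\gamma,t}|\le C\}$ has probability at least $\frac12$ if $C$ is large. For $X\in A$ and $h\in\cH$, \eqref{eq:shift} gives the identity
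\[
\gamma^2R_{\gamma,t}(X+h/\gamma)+\tfrac12\cE(h)=\gamma^2R_{\gamma,t}(X)+I_\gamma(\varphi_t+h)-I_\gamma(\varphi_t).
\]
Assume that $\cP(\ell_{\varphi_t+h})=\cP$. If $|\cP|+\cE(h)$ exceeds a large constant, then \eqref{eq:stab} and \eqref{eq:close} give
\[
I_\gamma(\varphi_t+h)-I_\gamma(\varphi_t)\ge c(|\cP|+\cE(h)).
\]
Otherwise $|\cP|$ is bounded, and \eqref{eq:quad} and \eqref{eq:close} give
\[
I_\gamma(\varphi_t+h)-I_\gamma(\varphi_t)\ge c\,\cE(h)-C\gamma\,\cE(h)^{1/2}\ge\tfrac c2\cE(h)-C\gamma^2 .
\]
In both cases, for some fixed $\eta\in(0,\frac12)$,
\[
R_{\gamma,t}(X+h/\gamma)+\frac{1-2\eta}{2\gamma^2}\,\cE(h)\ge2|\cP|-C .
\]
Multiply by $p=(1-\eta)/(1-2\eta)$ and apply Lemma~\ref{lem:borell} with $u_0=\varphi_t$. This proves \eqref{eq:UI}.

\subsubsection{Integration of the zero mode}
Write $m=m_j$, and substitute $t=t_j+\gamma^{1/m}\xi$. For fixed $\xi$ we have $(\cJ(t)-\min I)/\gamma^2\to K_j\xi^{2m}$. In the representation \eqref{eq:R}, the argument of $F$ in \eqref{eq:main} becomes
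\[
\gamma^{1-1/m}X+\gamma^{-1/m}(\varphi_t-\varphi_j)\longrightarrow\one_{m=1}X+\xi\psi_j\qquad\text{in }H^{-1}.
\]
By \eqref{eq:Rlim} and \eqref{eq:UI}, $e^{-R_{\gamma,t}}\to e^{-R_{0,t_j}}$ in $L^1$. The integrand is dominated by $Ce^{-K_j\xi^{2m}/2}$. So the left-hand side of \eqref{eq:main}, divided by $\gamma^{1/m-1}e^{-S/\gamma^2}$, converges to
\begin{equation}\label{eq:limit}
\frac{e^{-\frac12\chi(\Sigma)t_j}}{\mathcal Z_g}\int_\R e^{-K_j\xi^{2m}}\,\E\Big[F\big(\one_{m=1}X+\xi\psi_j\big)e^{-R_{0,t_j}}\Big]\d\xi .
\end{equation}

Define $T_j$ on $\cH$ by $\cE(T_jh,h')=\int\beta^2hh'\,\d\nu_{t_j}$. This operator is Hilbert--Schmidt, because $G^2$ is integrable for $|\nu_{t_j}|^{\otimes2}$. Its eigenvalues satisfy $1+\mu_i\ge c$, by Proposition~\ref{prop:min}. In an eigenbasis, the coordinates $x_i$ of $X$ are independent standard Gaussians, and
\[
\int\beta^2:\!X^2\!:\d\nu_{t_j}=\sum_i\mu_i(x_i^2-1).
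\]
Hence the value of \eqref{eq:limit} at $F=1$ is
\begin{equation}\label{eq:C}
C_j=\frac{2\,\Gamma\big(1+\frac1{2m_j}\big)}{\mathcal Z_g\,K_j^{1/(2m_j)}}\;\frac{\exp\big(-\frac12\chi(\Sigma)t_j-\frac12\int\beta^2W\,\d\nu_{t_j}\big)}{\sqrt{\det\big((1+T_j)e^{-T_j}\big)}} .
\end{equation}
Moreover, under the weight $e^{-R_{0,t_j}}$ the field $X$ is centered Gaussian with Cameron--Martin space $(\cH,\cQ_j)$.

If $m=1$, then $\xi$ is an independent Gaussian of variance $1/\cQ_j(\psi_j)$, and $\psi_j$ is $\cQ_j$-orthogonal to $\cH$. So $X+\xi\psi_j$ has Cameron--Martin space $(H^1,\cQ_j)$. It is therefore the massive field of the statement. If $m\ge2$, the limit is $\xi\psi_j$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:unstable}}
Fix a smooth function $\varphi$. For $|t-\bar\varphi|\le\gamma$, apply \eqref{eq:CM} with $u=\varphi+t-\bar\varphi$, and then Jensen's inequality. This gives
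\[
\E\big[e^{-V_\gamma(t)/\gamma^2}\big]\ge e^{-\E[I_\gamma(u)]/\gamma^2}.
\]
By \eqref{eq:L2}, $\E[I_\gamma(u)]\to I(\varphi)$ uniformly in such $t$. Hence $\liminf\gamma^2\ln\ps1\ge-G_{\bm z,\bm a}-I(\varphi)$. Smooth functions are dense in $H^1$, so Proposition~\ref{prop:coer} concludes the proof. \qed

\section{The Gaussian regime and its breakdown}\label{sec:gauss}

It remains to prove the four assertions of Theorem~\ref{thm:gauss}. They concern only the classical action.

\subsection{Generic data}
We prove (1). The action for $(\Lambda,\sigma+\tau)$ is $I_\tau=I+\tau\mathcal L$, where $\mathcal L(u)=\frac2\pi\int e^{u/2}\d\sll$. Fix $\tau_0>\tau_c$, and let $\varphi_j$ be the minimizers of $I_{\tau_0}$. Since $I_\tau$ increases with $\tau$, coercivity is uniform for $\tau$ near $\tau_0$. So the minimizers of $I_\tau$ accumulate only at the $\varphi_j$ as $\tau\to\tau_0$.

Because $\Lambda\ge0$, the action is strictly convex on functions with a given trace, and its Hessian is positive definite on functions with zero trace. Thus the $\varphi_j$ have distinct traces. As they are ordered, the numbers $\mathcal L(\varphi_j)$ are distinct. Likewise, if $m_j\ge2$, then $\psi_j\ge0$ has non-zero trace, so $\mathcal L'(\varphi_j)\psi_j>0$.

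The implicit function theorem extends $\varphi_t$ to an analytic family $\varphi_{t,\tau}$ near $(t_j,\tau_0)$. Put $\cJ(t,\tau)=I_\tau(\varphi_{t,\tau})$. The critical points of $I_\tau$ near $\varphi_j$ correspond to the zeros of $\partial_t\cJ$, and they are non-degenerate when $\partial_t^2\cJ\ne0$.

If $m_j=1$, there is exactly one such point, and it is non-degenerate. If $m_j\ge2$, then $\partial_\tau\partial_t\cJ=\mathcal L'(\varphi_j)\psi_j>0$ at $(t_j,\tau_0)$. The zeros of $\partial_t\cJ$ then form an analytic graph
\[
\tau(t)=\tau_0-c(t-t_j)^{2m_j-1}+\cdots,
\]
along which $\partial_t^2\cJ=-\tau'(t)\,\partial_\tau\partial_t\cJ>0$ for $t\ne t_j$. So in both cases, for $\tau\ne\tau_0$ close to $\tau_0$, there is exactly one critical point near $\varphi_j$, and it is non-degenerate.

The derivative in $\tau$ of its critical value is the value of $\mathcal L$ at that point. So this critical value is
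\[
\min I_{\tau_0}+(\tau-\tau_0)\big(\mathcal L(\varphi_j)+o(1)\big).
\]
These numbers are distinct for different $j$. Hence the data are Gaussian for all $\tau\ne\tau_0$ close to $\tau_0$.

\subsection{Constant curvature and convex singularities}
We prove (2). The data are stable. Adding a constant to $\varphi$, we may assume that $\Lambda=2$, so that $\sigma=-\kappa$. We discard the points with $a_k=0$, and those with $\alpha=\pi$, at which $\sigma$ has no jump. The remaining weights are negative.

It is enough to show that $\cQ_\varphi$ is positive definite at every critical point. Indeed, $I$ is coercive and its gradient is a compact perturbation of the identity, so every orbit of the gradient flow accumulates at a critical point. If all critical points are non-degenerate minima, their basins of attraction form a partition of $H^1$ into open sets. By connectedness there is only one.

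Let $\varphi$ be a critical point. We work in the metric $e^{\varphi+H}g$, which has curvature $-1$, geodesic curvature $\kappa$, and area $\mathsf A$. The equation $I'(\varphi)1=0$ reads
\begin{equation}\label{eq:GB}
\mathsf A-\int_{\partial\Sigma}\kappa=-2\pi\chi>0 .
\end{equation}
Assume that $\cQ_\varphi$ is not positive definite. Its ground state $f$ then satisfies
\[
\Delta f=2\mu f,\qquad\partial_nf=\kappa f,\qquad\text{with }\mu\ge1 .
\]
It is H\"older continuous on $\overline\Sigma$, and smooth and positive off $\bm z$. Adapting an argument of Payne \cite{Pay}, we show that
\[
P:=|\nabla f|^2-\mu f^2\le0 .
\]

\emph{Interior points.} The tensor $\mathsf B=\nabla^2f-\mu f\,\mathrm{Id}$ is trace-free, and $\nabla P=2\mathsf B\nabla f$. Bochner's formula gives $\frac12\Delta P=|\mathsf B|^2+(\mu-1)|\nabla f|^2\ge0$.

\emph{Smooth boundary points.} Let $T$ be the unit tangent. As $\kappa$ is locally constant, $\mathsf B(T,n)=\partial_T(\kappa f)-\kappa\,\partial_Tf=0$. Therefore
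\[
\partial_TP=2\mathsf B(T,T)\,\partial_Tf,\qquad\partial_nP=-2\mathsf B(T,T)\,\kappa f .
\]
If $P$ is not constant and has its maximum at such a point, Hopf's lemma gives $\mathsf B(T,T)\ne0$. Then $\partial_Tf=0$, and $P=(\kappa^2-\mu)f^2\le0$ there.

\emph{Cone points.} In a conformal chart, $\Delta_zf=O(|z|^{2a})$ with $-1<a<0$. The Newtonian potential gives
\[
|\nabla_zf|\le C(1+|z|^{1+2a})\,|\ln|z||=o(|z|^a).
\]
So $|\nabla f|\to0$ in our metric, and $P$ has a non-positive limit.

\emph{Corners.} Here $-1<b<0$, and the metric is $e^{2w}|\d\zeta|^2$ in the sector chart, with $w$ H\"older continuous. Let $\xi$ be the constant vector with $\xi\cdot n=\kappa^\pm$ on $L^\pm$, and put $f_1=f-f(0)e^{w(0)}\xi\cdot\zeta$. In the half-disc chart we have $\Delta_zf_1=O(|z|^{2b})$ and $\partial_nf_1=|x|^bh(x)$. The function $h$ vanishes at $0$ and is H\"older continuous, with some exponent $\delta<-b$. The Neumann kernel of the half-plane gives
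\[
|\nabla_zf_1|\le C|z|^{b+\delta}+C(1+|z|^{1+2b})\,|\ln|z||=o(|z|^b).
\]
So $P\to(|\xi|^2-\mu)f(0)^2$. A direct computation gives
\[
(1-|\xi|^2)\sin^2\alpha=\big(\cos(\theta^-+\theta^+)-\cos\alpha\big)\big(\cos(\theta^--\theta^+)+\cos\alpha\big),
\]
which is non-negative by assumption. Again the limit of $P$ is non-positive.

By the maximum principle, $P\le0$ if $P$ is not constant. If $P$ is constant, we evaluate it at a marked point or, if there is none, at a critical point of $f|_{\partial\Sigma}$. So $P\le0$ in all cases.

In particular $\ln f$ is Lipschitz for our metric, hence bounded. Testing the equation for $f$ against $1/f$ yields
\[
\int_{\partial\Sigma}\kappa=\int_\Sigma\big(2\mu-|\nabla\ln f|^2\big)\ge\mu\mathsf A\ge\mathsf A,
\]
which contradicts \eqref{eq:GB}.

\subsection{Coexistence of classical metrics}
We prove (3). Take $\Lambda=2$, and marked points with $\chi<0$ and a corner $s_1$ of angle $\alpha<\frac\pi2$. Fix $\kappa\in(\sin\alpha,1)$. For $0\le\eta\le\eta_0$, let $\sigma^\eta=-\kappa$ on the points at distance between $\eta$ and $\eta_0$ on one side of $s_1$, and $\sigma^\eta=0$ elsewhere. The endpoints of this arc are marked with weight $0$ when they differ from $s_1$. The data are stable for $\eta>0$ and unstable for $\eta=0$. The actions $I^\eta$ increase with $\eta$, and are continuous in $\eta$ uniformly on bounded sets. In particular $\min I^\eta\to-\infty$ as $\eta\to0$.

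The action $I^*$ for $\sigma=0$ is strictly convex. Let $\varphi^*$ be its minimizer and $\mathcal B$ the closed unit ball around $\varphi^*$. Then $I^*\ge I^*(\varphi^*)+2c$ on $\partial\mathcal B$. Fix $\eta_0$ so small that $I^*-c\le I^\eta\le I^*$ on $\mathcal B$ for all $\eta$. Then no $I^\eta$ has a minimizer on $\partial\mathcal B$.

Consider the set of $\eta\in(0,\eta_0]$ for which $I^\eta$ has a minimizer in $\mathcal B$, and the set for which it has one outside $\mathcal B$. Both are closed in $(0,\eta_0]$, by local uniform coercivity, and together they cover this interval. The first contains $\eta_0$ and the second contains all small $\eta$. By connectedness they intersect, and at a common point $n\ge2$.

\subsection{A degenerate minimizer}
We prove (4). Let $\Sigma$ be the flat cylinder $(0,1)\times\R/2\pi\mathbb Z$, with axial coordinate $x$. Put marked points of total weight $\chi=-p<0$ on the circle $x=\frac12$. For $A,B>0$ and small $\eta$, define
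\[
\rho_\eta(x)=2\eta^{-2}(\eta-x)_+,\qquad a(x)=A\rho_\eta(x)+p\rho_\eta(1-x),\qquad\Lambda=2a(x)e^{px^2-H}.
\]
Let $\sigma=-Be^{-H/2}$ on $\{x=0\}$ and $\sigma=0$ on $\{x=1\}$. The data are stable as soon as $B^2<a(0)=2A/\eta$.

The functional $I$ is invariant under rotations. So are its minimizers and the curves $\varphi_t$, since they are determined by their means. For $\varphi=2\omega(x)-px^2$ we have, up to an additive constant,
\[
\tfrac12I(\varphi)=\int_0^1\big(\omega'^2+ae^{2\omega}\big)\d x-2Be^{\omega(0)}-2p\,\omega(1)-p .
\]
Let $E_{p,\eta}(y)$ be the minimum of the right-hand side under the constraint $\omega(0)=y$. This is a strictly convex problem. By the implicit function theorem, its solution depends analytically on $y$ and on $a\in H^1(0,1)^*$. So, in $C^\infty_{\rm loc}$ of the variables $(y,A,B)$,
\begin{align*}
E_{p,\eta}\xrightarrow[\eta\to0]{}E_p&=Ae^{2y}-2Be^y+\min_z\big\{(y-z)^2+p(e^{2z}-1-2z)\big\},\\
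E_p\xrightarrow[p\to\infty]{}E&=Ae^{2y}-2Be^y+y^2 .
\end{align*}
Both limits are uniformly coercive, locally in $(A,B)$. For the second one, $E_p$ increases with $p$ and $E_1$ is coercive. For the first one, the term $2Be^{\omega(0)}$ is absorbed thanks to
\[
e^{\omega(0)}\le\Big(\int\rho_\eta e^{2\omega}\Big)^{1/2}\big(\sqrt2+\sqrt\eta\,\|\omega'\|_{L^2}\big).
\]

At $(A,B)=(\frac12e^{-3},2e^{-3/2})$ we have $E''=2(1-e^{y-3/2})^2$ and $E'(\frac32)=0$. So $y=\frac32$ is the unique minimizer of $E$. At this point $E'=E''=E'''=0$ and $E''''=4$. The Jacobian of $(E',E'',E''')$ with respect to $(y,A,B)$ has columns proportional to $(0,0,1)$, $(1,2,4)$ and $(1,1,1)$, so it is invertible.

These properties persist under the two approximations, after adjusting $(y,A,B)$. The inverse function theorem provides a point where the first three derivatives vanish. The fourth derivative stays positive on a fixed neighborhood of it, and uniform coercivity confines the global minimizers to that neighborhood.

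Hence, for $p$ large and then $\eta$ small, we obtain stable data for which $E_{p,\eta}$ has a unique minimizer, of order exactly four. Then $n=1$, and $\cQ_1$ is degenerate, so $m_1\ge2$. Among rotation invariant functions near $\varphi_1$ we have $I-\min I\ge c\|\varphi-\varphi_1\|_{H^1}^4$, so $m_1\le2$. This completes the proof of Theorem~\ref{thm:gauss}. \qed

\end{document}
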